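\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\CLWE}{\mathrm{CLWE}}
\newcommand{\Pe}{P_e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cb}{\mathbf{c}}
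\newcommand{\eb}{\mathbf{e}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\rb}{\mathbf{r}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\thb}{\boldsymbol{\theta}}
\newcommand{\mub}{\boldsymbol{\mu}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}.}

\title{Lattice Hardness of Gaussian MIMO Detection\\ and Near-Optimality of the Box Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the detection of $n$ $M$-PAM symbols from $m$ noisy measurements $\y=\A\x_0+\z$, with iid Gaussian channel and noise, and with the SNR measured relative to the symbol spacing. Let $m\ge n$ and $\Delta=\frac{m-n+1}{n}+\frac1M$. Maximum likelihood recovers $\x_0$ at $\SNR=(2+\eps)\log n$, and the box relaxation recovers it when $\SNR\gg(\log n)/\Delta$. We prove that the factor $1/\Delta$ is unavoidable for efficient algorithms. Assuming the worst-case quantum hardness of standard lattice problems, at $\SNR\le n^{-\eps}/\Delta$ the symbol error probability of \emph{every} polynomial-time detector is within $o(1)$ of that of blind guessing. This determines the computational threshold of the problem up to a factor $n^{o(1)}$, for all $m\geq n$ and $M$ polynomial in $n$, and shows that the box relaxation attains it. We also prove hardness at every polynomial SNR for systems with too few receive antennas. For BPSK this holds when $m\le(2-\eps)n/\log_2 n$.
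\end{abstract}

\section{Introduction}

Maximum-likelihood (ML) detection in a multiple-input multiple-output (MIMO) system is an integer least-squares problem, which is NP-hard in the worst case \cite{Verdu}. Channels and noise are random, however, so the relevant question is whether typical instances are hard. This has been studied one algorithm at a time. The expected complexity of sphere decoding was analyzed in \cite{HV,JO}. Thrampoulidis, Abbasi, Xu and Hassibi \cite{TAXH} computed the error probability of the box relaxation for BPSK, and found a loss of 3\,dB from the matched filter bound in square systems. For $M$-PAM the loss grows to $10\log_{10}M$\,dB \cite{TXH}. Is this a defect of the relaxation, or does every efficient detector suffer it?

For square BPSK systems it is a defect. The box relaxation needs $\SNR\approx4\log n$ to recover all the bits \cite{HuLu}, while Papailiopoulos \cite{Pap} recently showed that a linear estimate followed by local search reaches the ML threshold $2\log n$. In this paper we show that the answer reverses for large constellations. To first order in dB, no efficient detector improves on the box relaxation, unless lattice problems are easy in the worst case.

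Earlier evidence for such gaps mostly concerns restricted classes of algorithms. Examples are convex penalties in regression \cite{CM} and low-degree polynomials in matrix estimation \cite{MW,FJSW}, and bounds of the latter kind need not imply hardness \cite{Mao}. Dean and Goldsmith \cite{DG} proposed basing the hardness of MIMO decoding on lattice problems, using constellations of nearly exponential size. Steinfeld and Sakzad \cite{SS} gave a zero-forcing attack on the resulting cryptosystem. Reductions from lattice problems are known for sparse regression with ill-conditioned designs or with an unidentifiable signal \cite{GVVslr}, and for the symmetric perceptron \cite{VV}. To our knowledge, no earlier reduction matches an algorithmic threshold for the iid Gaussian MIMO channel.

The model and the hardness assumption are described next. Section \ref{sec:result} states and discusses the results, Section \ref{sec:proof} proves them, and Section \ref{sec:conc} lists what remains open.

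\subsection{Setup}

The signal $\x_0$ is uniform on $\Cc^n$, where $\Cc=\{-(M-1),-(M-3),\dots,M-1\}$ and $M\ge2$. The receiver sees $\A\in\R^{m\times n}$ and $\y=\A\x_0+\z$. The entries of $\A$ are iid $\Nn(0,1/n)$, those of $\z$ are iid $\Nn(0,\sigma^2)$, and $\A,\z,\x_0$ are independent. We write
$$\SNR=1/\sigma^2 .$$
The average-power SNR is $(M^2-1)/3$ times larger, and gaps in dB are the same in both conventions. The parameters $m,M,\sigma$ may depend on $n$. \emph{Throughout, $m$, $M$, $\sigma$ and $1/\sigma$ are bounded by a fixed but arbitrary power of $n$.} Limits are as $n\to\infty$, and ``whp'' means with probability tending to one.

\head{The two decoders}
The ML decoder minimizes $\|\y-\A\x\|$ over $\Cc^n$. The Box Relaxation Optimization (BRO) of \cite{TAXH,TXH} computes
$$\hat\x=\arg\min_{\|\x\|_\infty\le M-1}\|\y-\A\x\|$$
and rounds each entry to the nearest point of $\Cc$.

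\head{Error probability}
A detector with output $\x^*$ has symbol error probability
$$\Pe=\frac1n\sum_{i=1}^n\Pro(\x^*_i\ne\x_{0,i}).$$
Blind guessing has $\Pe=1-1/M$. We say that a detector \emph{recovers} $\x_0$ if $\x^*=\x_0$ whp.

\head{Efficient algorithms}
An algorithm is \emph{efficient} if it is given by circuits of size polynomial in $n$, which may be randomized or quantum. As is usual for continuous problems, we describe reductions over the reals. They use only elementary sampling and linear algebra, which can be carried out to polynomially many bits.

\head{The hardness assumption}
In the continuous learning with errors problem $\CLWE(\ell,\beta)$ of Bruna, Regev, Song and Tang \cite{BRST}, one is given samples $(\g_j,b_j)$ with $\g_j$ iid $\Nn(0,\I_\ell)$ and must decide between two cases:
\begin{align*}
\text{planted:}\quad& b_j=\sqrt\ell\,\g_j^T\w+e_j \bmod 1,\qquad e_j\ \text{iid}\ \Nn(0,\beta^2);\\
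\text{null:}\quad& b_j\ \text{iid uniform on $[0,1)$, independent of the $\g_j$}.
\end{align*}
Here $\w$ is a uniformly random unit vector shared by all samples. The \emph{advantage} of a test is the difference between its acceptance probabilities in the two cases.

\begin{thm}[{\cite[Sec.~3]{BRST}}]\label{thm:BRST}
Let $\beta=\ell^{-\Theta(1)}$. There is a polynomial-time quantum reduction from the problems GapSVP and SIVP on arbitrary $\ell$-dimensional lattices, with approximation factor $\tilde O(\ell/\beta)$, to solving $\CLWE(\ell,\beta)$ with inverse-polynomial advantage.
\end{thm}

In the normalization of \cite{BRST} our frequency is $\sqrt{2\pi\ell}$, which exceeds the required $2\sqrt\ell$. CLWE has also been reduced from the standard LWE problem \cite{GVV}.

We call an integer sequence $\ell=\ell(n)\ge\log n$ \emph{hard} if, for every constant $C\ge1$, every efficient test given $n$ samples of $\CLWE(\ell,n^{-C})$ has advantage $n^{-\omega(1)}$. The \emph{lattice assumption} is that polynomial-size quantum circuits cannot solve GapSVP within a polynomial factor, even for infinitely many dimensions. By Theorem \ref{thm:BRST},
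\begin{center}
\emph{under the lattice assumption, $\ell=\lfloor n^\eps\rfloor$ is hard for every $\eps>0$.}
\end{center}

\section{Main Result}\label{sec:result}

Define the margin
\begin{equation}\label{eq:Delta}
\Delta:=\frac{m-n+1}{n}+\frac1M .
\end{equation}
Below, $C_1$ is a sufficiently large absolute constant and $\eps>0$ is fixed.

\begin{thm}[Computational threshold]\label{thm:main}
Let $m\ge n$.
\begin{enumerate}[(i)]
\item If $\SNR\ge(2+\eps)\log n$, the ML decoder recovers $\x_0$.
\item If $\Delta\cdot\SNR/\log n\to\infty$, the BRO recovers $\x_0$.
\item If $\ell$ is hard and $\Delta\cdot\SNR\le 1/(C_1\ell^2)$, every efficient detector has
$$\Pe\ge 1-\frac1M-o(1).$$
Under the lattice assumption, this holds whenever $\Delta\cdot\SNR\le n^{-\eps}$.
\end{enumerate}
\end{thm}

With too few receive antennas, no polynomial SNR is enough.

\begin{thm}[Overloaded systems]\label{thm:over}
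Let $m<n$.
\begin{enumerate}[(i)]
\item If $m\log(\SNR/n)\ge3n\log(2M)$, the ML decoder recovers $\x_0$.
\item If $n-m\le(1-\eps)n/M$, $M=o(n)$ and $\SNR/(M\log n)\to\infty$, the BRO recovers $\x_0$.
\item If $\ell$ is hard and $n-m\ge C_1\ell\,(1+n/M)$, then at every polynomial $\SNR$ every efficient detector has $\Pe\ge1-\frac1M-o(1)$.
\end{enumerate}
\end{thm}

Part (iii) of Theorem \ref{thm:over} is vacuous for BPSK, which we treat by a separate argument. Let $H_2$ denote the binary entropy function, in bits.

\begin{thm}[BPSK]\label{thm:bpsk}
Let $M=2$ and $m\le 2\alpha n/\log_2n$ for a fixed $\alpha\in(0,1)$. Under the lattice assumption, at every polynomial $\SNR$ every efficient detector has $H_2(\Pe)\ge1-\alpha-o(1)$.
\end{thm}

The lower bounds are the contribution of this paper. Parts (i) and (ii) of the first two theorems are elementary, and we prove them because we need them for growing $M$.

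\subsection{Remarks}

\head{The threshold exponent}
Let $M=n^{a+o(1)}$ and $m-n+1=n^{b+o(1)}$, with $a\ge0$ and $0\le b\le1$. Under the lattice assumption, Theorem \ref{thm:main} places the threshold for efficient detection at
$$\SNR=n^{\min\{a,\,1-b\}+o(1)} .$$
Above it, the BRO gets every symbol right. Below it, for $a>0$, every efficient detector gets almost every symbol wrong. For ML the exponent is zero.

\head{Comparison to the matched filter bound}
For fixed $M$ and $m/n\to\delta>1-1/M$, the high-SNR error probability of the BRO is $2(1-\frac1M)Q\big(\sqrt{(\delta-1+\frac1M)\SNR}\big)$ \cite{TAXH,TXH}, where $Q$ is the standard normal tail. The matched filter bound has $\delta$ in place of $\delta-1+\frac1M$. The coefficient found in those papers is thus the limit of \eqref{eq:Delta}, and Theorem \ref{thm:main} shows that it governs all efficient detectors. In a square system with $M=n^a$, $0<a\leq1$, each of them loses at least $(1-o(1))\,10\log_{10}M$\,dB. Similarly, the BRO can do without about $n/M$ receive antennas, and by Theorem \ref{thm:over} no efficient detector improves this number by a factor $n^\eps$.

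\head{Average-case integer least squares}
Take $m=n=M$ and $3\log n\le\SNR\le n^{1-\eps}$. The ML estimate equals $\x_0$ whp. So, under the lattice assumption, no efficient algorithm computes it with probability bounded away from zero. By Markov's inequality, no exact algorithm has polynomial expected running time either. A superpolynomial lower bound was known for the sphere decoder \cite{JO}. The present one also covers lattice reduction, semidefinite programming, message passing and learned detectors. Its range is essentially the largest possible, since the BRO succeeds at $\SNR=n^{1+\eps}$.

\head{Polylogarithmic constellations}
Suppose that CLWE is subexponentially hard: for some $c>0$, circuits of size $2^{\ell^c}$ have advantage at most $2^{-\ell^c}$ at noise $\beta=2^{-\ell^c}$. Then a fixed power of $\log n$ is hard, and parts (ii) and (iii) of Theorem \ref{thm:main} match up to a polylogarithmic factor. In square systems, a gap between efficient and ML recovery then exists as soon as $M$ exceeds a fixed power of $\log n$. The result of \cite{Pap} therefore cannot extend to such constellations.

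\head{The role of noise}
For $m=\lfloor2\alpha n/\log_2n\rfloor$, Theorem \ref{thm:over}(i) shows that ML recovers a BPSK signal at polynomial SNR. Theorem \ref{thm:bpsk} is thus a computational limitation. Some bound on the SNR is necessary, because lattice reduction succeeds when the noise is exponentially small \cite{GZ}.

\head{Idea of the reduction}
Send a \emph{continuous} signal $\ub$, uniform on the box, and observe $\A\ub+\z$. Whoever knows the fractional part $\fb$ of $\ub$ can subtract $\A\fb$ and obtain a PAM instance with signal $\lfloor\ub\rfloor$. We show that, apart from a few coordinates near the faces of the box, $\fb$ looks independent of the observation. The posterior of $\ub$ is wide along the weakest singular directions of $\A$, and we place a CLWE instance in those directions. If $\fb$ really were independent, the detector would face a continuous signal, and no estimator can locate that to within one symbol.

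\section{Proof}\label{sec:proof}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\ab_j$ for the $j$th column of $\A$, and $\A_J$ for the submatrix with columns in $J$. A variable $\chi_d^2$ is chi-squared with $d$ degrees of freedom.

\subsection{The reduction}

The main step is the following unconditional statement, in which $C_0$ is an absolute constant.

\begin{propo}\label{prop:red}
Let $\ell\to\infty$, and set
\begin{equation}\label{eq:hk}
h=\Big\lceil540\sqrt{\ell\log n}\;\frac nM\Big\rceil+\ell+1,\qquad k=(m-n)_++h .
\end{equation}
Suppose that $k\le n/2$, that $\beta\le\min\{1,\sigma/10\}$, and that
$$\text{either}\quad\mathrm{(A)}\ \ \sigma^2\ge C_0\,\ell k/n\qquad\text{or}\qquad\mathrm{(B)}\ \ m\le n-2h .$$
Then any detector yields a test for $\CLWE(\ell,\beta)$ with advantage at least $1-\frac1M-\Pe-o(1)$. The test uses at most $n$ samples, one call to the detector, and polynomially many other operations.
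\end{propo}

In this subsection we shift and rescale so that the symbols lie in $\{0,1,\dots,M-1\}$ and the noise has standard deviation $\nu:=\sigma/2$. We put
$$s_*=9\sqrt\ell,\qquad L=2\sqrt{\log n}.$$
If a uniform symbol is observed in Gaussian noise of variance $1/\Lambda$, nearest-point decoding is optimal. Its probability of success is
\begin{equation}\label{eq:scalar}
\frac1M+\Big(1-\frac1M\Big)\big(1-2Q(\sqrt\Lambda/2)\big)\le\frac1M+\sqrt\Lambda .
\end{equation}

\head{The box as a mixture of Gaussians}
We first write the uniform law on $[0,M]$, approximately, as a mixture of Gaussians. The width of a component shrinks with its distance from the endpoints, which is the source of the term $1/M$ in $\Delta$. The construction is a stopped form of Eldan's stochastic localization \cite{Eldan}.

\begin{lem}\label{lem:mix}
One can efficiently sample a pair $(c,s)$, with $s=0$ or $s\ge s_*$, such that the following hold. For an independent $\xi\sim\Nn(0,1)$, the law of $c+s\xi$ is within $n^{-2}$ in total variation of the uniform law on $[0,M]$. Moreover,
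\begin{equation}\label{eq:mix}
\Pro(s=0)+\E\big[(s_*/s)^2\,;\,s>0\big]\le15Ls_*/M .
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be uniform on $[0,M]$ and let $W$ be an independent standard Brownian motion. For integers $t\ge0$ put
$$\tau_t=2^ts_*,\qquad u_t=u+W(\tau_t^2),\qquad I_t=[L\tau_t,\,M-L\tau_t].$$
Only $O(\log M)$ of the intervals $I_t$ are nonempty. Let $T$ be the largest $t$ with $u_t\in I_t$, and output $(c,s)=(u_T,\tau_T)$. If there is no such $t$, output $(u,0)$.

The event $\{T=t\}$ is determined by $(u_t,u_{t+1},\dots)$, and the increments of this sequence are independent of $(u,u_t)$. Hence, given $(c,s)$ with $s>0$, the law of $u$ is $\Nn(c,s^2)$ conditioned on $[0,M]$. Since $c$ is at distance at least $Ls$ from both endpoints, removing this conditioning costs at most $2Q(L)\le n^{-2}$ in total variation. This proves the first claim.

For every $t$, including those with $I_t$ empty,
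$$\Pro(u_t\notin I_t)\le\frac{2\big(L\tau_t+\E|W(\tau_t^2)|\big)}M\le\frac{3L\tau_t}M .$$
So $\Pro(s=0)\le3Ls_*/M$ and $\Pro(s=\tau_t)\le\Pro(u_{t+1}\notin I_{t+1})\le6L\tau_t/M$. The expectation in \eqref{eq:mix} is therefore at most $\sum_{t\ge0}4^{-t}\cdot6L\tau_t/M=12Ls_*/M$.
\end{proof}

\head{Spreading the secret}
The CLWE secret has $\ell$ dimensions, whereas the uncertainty in the signal is spread over $k$ directions. The standard device of padding and rotating converts one into the other.

\begin{lem}\label{lem:pad}
From $p$ samples of $\CLWE(\ell,\beta)$ one can efficiently produce $\B\in\R^{p\times k}$, with entries iid $\Nn(0,2\ell/k)$, and $\bb\in[0,1)^p$, such that the following hold. In the null case, $\bb$ is uniform and independent of $\B$. In the planted case, $(\B,\bb)$ is within $o(1)$ in total variation of
\begin{equation}\label{eq:pad}
(\B,\ \B\thb+\eb\bmod1),\qquad\thb\sim\Nn(0,\I_k),\quad\eb\sim\Nn(0,\beta^2\I_p),
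\end{equation}
where $\B,\thb,\eb$ are independent.
\end{lem}

\begin{proof}
Stack the samples as $(\G_0,\bb_0)$. Append $k-\ell\ge1$ independent standard Gaussian columns to $\G_0$ to get $\G$, and let $\g'$ be the first appended column. Draw $R^2\sim(2\ell/k)\chi_k^2$ and a Haar orthogonal $k\times k$ matrix $\Ub$. Output
$$\B=\sqrt{2\ell/k}\;\G\Ub,\qquad\bb=\bb_0+\sqrt{(R^2-\ell)_+}\;\g'\bmod1 .$$
The claim for the null case is immediate. In the planted case $\bb=\G\w'+\eb\bmod1$, where $\w'=(\sqrt\ell\,\w,\sqrt{(R^2-\ell)_+},0,\dots,0)$. Thus $\bb=\B\thb+\eb\bmod1$ with $\thb=\sqrt{k/(2\ell)}\,\Ub^T\w'$. By rotation invariance, $\G\Ub$ is independent of $(\Ub,\w')$ and hence of $\thb$. The vector $\thb$ is rotation invariant, with $\|\thb\|^2=\max\{\chi_k^2,k/2\}$. Its law is therefore within $\Pro(\chi_k^2<k/2)=o(1)$ of $\Nn(0,\I_k)$.
\end{proof}

\head{Building the channel}
Next we construct an exactly Gaussian channel that is weak on the column space of $\B$. We use two known facts.
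\begin{enumerate}[(F1)]
\item For an $N\times N$ standard Gaussian matrix and $1\le j\le N$, the $j$th smallest singular value is at most $Cj/\sqrt N$ with probability at least $1-e^{-cj}$. Here $C,c>0$ are absolute constants \cite{Wei}; see also \cite{Szarek}.
\item For a $p\times k$ standard Gaussian matrix $\G$ and a fixed matrix $\mathbf S$, we have $\|\mathbf S\G\|\le\|\mathbf S\|_F+(\sqrt k+t)\|\mathbf S\|$ with probability at least $1-e^{-t^2/2}$. This is the Chevet--Gordon inequality \cite{Gordon} combined with Gaussian concentration.
\end{enumerate}

\begin{lem}\label{lem:channel}
Assume the hypotheses of Proposition \ref{prop:red}. Let $n-h\le p\le n$, and let $\D$ be a fixed diagonal $p\times p$ matrix with $0\preceq\D\preceq s_*^{-2}\I$ and $\tr\D\le h/s_*^2$. Given $\B\in\R^{p\times k}$ with entries iid $\Nn(0,2\ell/k)$, one can efficiently sample $\F\in\R^{m\times p}$ whose entries are marginally iid $\Nn(0,1/n)$ and for which $\Hb=\F^T\F/\nu^2+\D$ satisfies
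\begin{equation}\label{eq:dom}
\B^T\Hb\B\preceq\tfrac12\I\qquad\text{and}\qquad\beta^2\Hb\preceq\tfrac12\I
\end{equation}
whp, uniformly in $p$ and $\D$.
\end{lem}

\begin{proof}
Note that $k\le n/2\le p$ and $m\le3n/2$. Draw $\F_0\in\R^{m\times p}$ with entries iid $\Nn(0,1/n)$. Let $V$ be spanned by eigenvectors for the $k$ smallest eigenvalues of $\F_0^T\F_0$, and let $\lambda$ be the largest of these eigenvalues. Draw $\Ub$ uniformly among the orthogonal matrices that map the column space of $\B$ onto $V$, and set $\F=\F_0\Ub$. The column space of $\B$ is a uniformly random $k$-dimensional subspace, so $\Ub$ is Haar distributed given $\F_0$. Hence $\F$ has the required law. By construction,
$$\|\F\B\|^2\le\lambda\|\B\|^2 .$$

In case (B) the kernel of $\F_0$ has dimension at least $p-m\ge h=k$, so $\lambda=0$.

In case (A) let $N=\max\{m,p\}\ge n/2$, and extend $\sqrt n\,\F_0$ to an $N\times N$ standard Gaussian matrix $\W$. Put $j=k+(m-p)_+$, so that $k\le j\le\min\{2k,N\}$. By (F1), whp there is a $j$-dimensional subspace of $\R^N$ on which $\|\W\vb\|\le(2Ck/\sqrt N)\|\vb\|$. Its intersection with the span of the first $p$ coordinates has dimension at least $k$. On that intersection $\sqrt n\,\|\F_0\vb\|\le\|\W\vb\|$. The Courant--Fischer theorem gives $\lambda\le8C^2k^2/n^2$. By (F2), $\|\B\|^2\le18\ell n/k$ whp. So
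$$\|\F\B\|^2\le144\,C^2\,\ell k/n\le\nu^2/4$$
if $C_0$ is large enough.

In both cases, (F2) with $t=\sqrt k$ and the bound $\tr\D\le k/s_*^2$ give, whp,
$$\|\D^{1/2}\B\|^2\le\frac{2\ell}{k}\cdot\frac{9k}{s_*^2}=\frac29 .$$
Since $\frac14+\frac29<\frac12$, the first inequality in \eqref{eq:dom} follows. Finally, $\|\F\|\le3$ whp. As $\beta\le\min\{1,\nu/5\}$, we get $\beta^2\|\Hb\|\le\frac9{25}+\frac1{81}<\frac12$.
\end{proof}

When $\Hb$ is invertible, \eqref{eq:dom} gives $\Hb^{1/2}(\B\B^T+\beta^2\I)\Hb^{1/2}\preceq\I$, that is,
\begin{equation}\label{eq:psd}
\Hb^{-1}-\B\B^T-\beta^2\I\succeq0 .
\end{equation}
The matrix $\Hb^{-1}$ will be the posterior covariance of the continuous signal. By \eqref{eq:psd}, the unknown vector $\B\thb+\eb$ can be made a summand of a posterior sample.

\head{The test}
The test has four steps.
\begin{enumerate}
\item Choose an index $i$ and a symbol $x_i$ uniformly. For $j\ne i$ draw independent pairs $(c_j,s_j)$ from Lemma \ref{lem:mix}. Let
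$$J=\{j\ne i:s_j>0\},\qquad p=|J|,\qquad\cb=(c_j)_{j\in J},\qquad\D=\mathrm{diag}(s_j^{-2})_{j\in J}.$$
For $j\notin J\cup\{i\}$ put $x_j=\lfloor c_j\rfloor$. Reject unless $p\ge n-h$ and $\tr\D\le h/s_*^2$.

\item Turn $p$ samples into $(\B,\bb)$ by Lemma \ref{lem:pad}. Let $\A_J$ be the matrix $\F$ of Lemma \ref{lem:channel}, and draw the other columns of $\A$ independently with entries $\Nn(0,1/n)$. Reject unless \eqref{eq:dom} holds.

\item With $\K=\nu^2\I+\A_J\D^{-1}\A_J^T$, draw $\rb\sim\Nn(\A_J\cb,\K)$. Then draw
$$\ub'\sim\Nn\big(\mub,\ \Hb^{-1}-\B\B^T-\beta^2\I\big),\qquad\mub=\cb+\nu^{-2}\Hb^{-1}\A_J^T(\rb-\A_J\cb).$$

\item Put $\fb=(\ub'+\bb)\bmod1\in[0,1)^p$ and
\begin{equation}\label{eq:y}
\y=\rb-\A_J\fb+\sum_{j\notin J}\ab_jx_j .
\end{equation}
Run the detector on $(\A,\y)$. Accept if and only if its $i$th output is $x_i$.
\end{enumerate}

The rejections in Steps 1 and 2 have probability $o(1)$. For Step 2 this is Lemma \ref{lem:channel}. For Step 1, the quantity $(n-1-p)+s_*^2\tr\D$ is a sum of independent $[0,1]$-valued variables. By \eqref{eq:mix}, its mean and its variance are at most $\kappa=270\sqrt{\ell\log n}\,n/M$. By Chebyshev's inequality it exceeds $2\kappa+\ell$ with probability at most $\kappa/(\kappa+\ell)^2\le1/(4\ell)$, and $2\kappa+\ell\le h-1$.

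\head{The planted case}
At a cost of $o(1)$ we may assume that $(\B,\bb)$ has the law \eqref{eq:pad}. The vector $\bb$ is not used before Step 4, so $(\thb,\eb)$ is independent of $(\B,\A,\rb,\ub')$ and of the choices in Step 1. Define
$$\ub=\ub'+\B\thb+\eb .$$
Condition on Step 1 and on $(\A,\B)$, and suppose that the test has not rejected. Then $\rb\sim\Nn(\A_J\cb,\K)$, and given $\rb$ we have $\ub\sim\Nn(\mub,\Hb^{-1})$. These are the marginal and the posterior of the Gaussian linear model
\begin{equation}\label{eq:model}
\ub\sim\Nn(\cb,\D^{-1}),\qquad\rb=\A_J\ub+\z,\qquad\z\sim\Nn(0,\nu^2\I)\ \text{independent of }\ub .
\end{equation}
So $(\ub,\rb)$ follows \eqref{eq:model} exactly. In particular, the conditional law of $(\ub,\z)$ does not depend on $\A$. Also $\fb=\ub\bmod1$. Setting $x_j=\lfloor u_j\rfloor$ for $j\in J$, equation \eqref{eq:y} becomes
$$\y=\A\x+\z .$$

For the analysis, extend these variables to the rejection events. If Step 1 rejects, draw $\A$ with iid entries. If either step rejects, draw $(\ub,\z)$ as in \eqref{eq:model} and define $\x$ and $\y$ as above. Given Step 1, the matrix $\A$ always has the iid law. Hence $\A$, $\z$ and $(i,\x)$ are independent. By Lemma \ref{lem:mix}, the law of $\x$ given $i$ is within $1/n$ of uniform on $\{0,\dots,M-1\}^n$. Up to $o(1)$ in total variation, the detector is thus run on a true instance and checked at an independent uniform index. We conclude that
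\begin{equation}\label{eq:planted}
\Pro_{\rm planted}(\text{accept})\ge1-\Pe-o(1).
\end{equation}

\head{The null case}
Now $\fb$ is uniform and independent of $(\A,\rb,x_i)$. Give the detector $i$, $\fb$ and all the pairs $(c_j,s_j)$, which can only help it. After subtracting the known terms in \eqref{eq:y}, it observes $\ab_ix_i$ in independent $\Nn(0,\K)$ noise. This is equivalent to observing $x_i$ in scalar noise of variance $1/\Lambda$, where
$$\Lambda=\ab_i^T\K^{-1}\ab_i=\min_{\vb\in\R^p}\Big\{\frac{\|\ab_i+\A_J\vb\|^2}{\nu^2}+\vb^T\D\vb\Big\}.$$
The second equality is the usual formula for the optimal value of ridge regression. Let $\A_+=[\A_J,\ab_i]$, $\D_+=\mathrm{diag}(\D,0)$ and $\Hb_+=\A_+^T\A_+/\nu^2+\D_+$. Then
$$\Lambda=\min\{\vb^T\Hb_+\vb:\ \vb\in\R^{p+1},\ v_{p+1}=1\}.$$

Fix an outcome of Step 1 that is not rejected. The matrix $\A_+$ has iid entries, and $p+1$ and $\D_+$ satisfy the hypotheses of Lemma \ref{lem:channel}. By that lemma, $\A_+$ can be coupled with a matrix $\B_+$ with entries iid $\Nn(0,2\ell/k)$ so that $\B_+^T\Hb_+\B_+\preceq\frac12\I$ whp. Let $\qb^T$ be the last row of $\B_+$, so that $\|\qb\|^2\ge\ell$ whp. The vector $\vb=\B_+\qb/\|\qb\|^2$ has last entry $1$. Therefore, whp,
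$$\Lambda\le\frac1{2\|\qb\|^2}\le\frac1{2\ell}.$$
By \eqref{eq:scalar}, $\Pro_{\rm null}(\text{accept})\le\frac1M+o(1)$. Together with \eqref{eq:planted}, this proves Proposition \ref{prop:red}. \qed

\head{Proof of Theorems \ref{thm:main}(iii) and \ref{thm:over}(iii)}
Take $\beta=n^{-C}$ with $C$ so large that $\beta\le\sigma/10$. Since $\ell\ge\log n$, we have $h\le540\,\ell\,(1+n/M)$.

In Theorem \ref{thm:over}(iii), taking $C_1\ge1080$ gives $2h\le n-m$. So (B) holds and $k=h\le n/2$. As $\ell$ is hard, the advantage in Proposition \ref{prop:red} must be $o(1)$, which is the claim.

In Theorem \ref{thm:main}(iii) we have $k\le540\,\ell n\Delta$ and $\sigma^2\ge C_1\ell^2\Delta$. If $k\le n/2$, then (A) holds for $C_1\ge540C_0$, and we conclude in the same way. If $k>n/2$, then $1080\,\ell\Delta>1$, and so $m/n\le1+\Delta\le1081\,\ell\Delta$. In this case reveal all symbols but the $i$th. The resulting scalar channel has $\Lambda=\|\ab_i\|^2/\nu^2$, with $\E\Lambda=4m/(n\sigma^2)=O(1/\ell)$. Now \eqref{eq:scalar} gives the claim for every detector.

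The last sentence of Theorem \ref{thm:main}(iii) follows by taking $\ell=\lfloor n^{\eps/3}\rfloor$. \qed

\subsection{BPSK signals}

We return to the original units and prove Theorem \ref{thm:bpsk}. The channel is replaced by an indistinguishable one that destroys information. This is the lossiness method of \cite{GKPV}. Micciancio and Peikert \cite{MP} used it for LWE with binary errors, where a similar factor $\log n$ appears.

\head{Replacing the channel}
Let $\ell=\lfloor\sqrt n\rfloor$ and $r=\sqrt{\log n}$, and choose $\beta=n^{-C}\le\min\{1,\sigma/n\}$. Let $\G\in\R^{n\times\ell}$ be standard Gaussian. Consider vectors $\bb_1,\dots,\bb_m\in[0,1)^n$ that are either all uniform and independent, or all of the form
$$\bb_j=\sqrt\ell\,\G\w_j+\eb_j\bmod1$$
with independent secrets $\w_j$ and noises $\eb_j$. Given $\G$, either kind of vector can be sampled efficiently. Replacing the vectors one at a time shows that efficient tests distinguish the two cases with advantage at most $m\cdot n^{-\omega(1)}=o(1)$.

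Lift each entry $b$ of each $\bb_j$, independently, to a point $t\in b+\Z$ chosen with probability proportional to $\varphi_r(t)$, the $\Nn(0,r^2)$ density. Call the lifted vectors $\tb_j$, and let $\A$ have rows $\tb_j^T/(r\sqrt n)$. Uniformly in $b$ we have $\E[t^2\mid b]=O(r^2)$. If $b$ is uniform, $t$ has density
$$\frac{\varphi_r(t)}{\sum_{q\in\Z}\varphi_r(t+q)}=\varphi_r(t)\big(1+O(e^{-2\pi^2r^2})\big)$$
by Poisson summation. So in the uniform case $\A$ is within $o(1)$ in total variation of the Gaussian channel.

A test can draw $\x_0$ and $\z$ itself, run the detector, and check a random bit. Hence the error probability $\Pe'$ of an efficient detector in the planted case satisfies $\Pe'=\Pe+o(1)$.

\head{The information in the planted channel}
In the planted case $\tb_j=\qb_j+\sqrt\ell\,\G\w_j+\eb_j$ with $\qb_j\in\Z^n$. Let $\Omega$ consist of $\G$ and all the $\w_j,\eb_j,\qb_j$. It determines $\A$ and is independent of $(\x_0,\z)$. Let $\vb$ be $\G^T\x_0$ rounded to the grid $\beta\Z^\ell$, and let $N_j=\qb_j^T\x_0\in\Z$. Then
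$$r\sqrt n\,y_j=N_j+\sqrt\ell\,\w_j^T\vb+\eta_j+r\sqrt n\,z_j,\qquad|\eta_j|\le\ell\beta+|\eb_j^T\x_0| ,$$
so that $\E\eta_j^2\le4n\beta^2$. Write $\mathsf H$ and $\mathsf I$ for entropy and mutual information in bits. The chain rule and the capacity bound for the Gaussian channel give
$$\mathsf I(\x_0;\y\mid\Omega)\le\mathsf H(\vb)+\sum_{j=1}^m\mathsf H(N_j\mid\vb,\Omega)+\frac m2\log_2\Big(1+\frac{4\beta^2}{r^2\sigma^2}\Big).$$
The last term is $o(1)$. An integer random variable of variance $V$ has entropy at most $\frac12\log_2(2\pi e(V+\frac1{12}))$. Applied to the entries of $\vb/\beta$, this gives $\mathsf H(\vb)=O(\ell\log n)=o(n)$. Next, $N_j+\sqrt\ell\,\w_j^T\vb=\tb_j^T\x_0-\eta_j$ has second moment $O(r^2n)$. This bounds the mean conditional variance of $N_j$ given $(\vb,\Omega)$. By Jensen's inequality, $\mathsf H(N_j\mid\vb,\Omega)\le(\frac12+o(1))\log_2n$. Altogether,
$$\mathsf I(\x_0;\y\mid\Omega)\le(\alpha+o(1))\,n .$$
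On the other hand, Fano's inequality for each bit and the concavity of $H_2$ give $\mathsf I(\x_0;\y\mid\Omega)\ge n(1-H_2(\Pe'))$. This proves Theorem \ref{thm:bpsk}. \qed

\subsection{The upper bounds}

\head{The BRO}
We prove part (ii) of Theorems \ref{thm:main} and \ref{thm:over}. Since $\Delta$ may be as small as $1/n$, we use a sign-symmetry argument in the style of Wendel \cite{Wendel} in place of the Gaussian comparison of \cite{TAXH}.

Fix $\x_0$ and let $T=\{i:|\x_{0,i}|=M-1\}$. In terms of the error $\w=\x-\x_0$, the BRO minimizes $\|\z-\A\w\|$. After changing the signs of some columns, the constraints that are active at $\w=0$ read $w_i\ge0$ for $i\in T$. All other constraints are slack when $\|\w\|_\infty<1$.

For $S\subseteq T$ let $d=m-n+1+|S|$. Call $S$ admissible if $d\ge2$, or if $S=\emptyset$ and $m=n$. For such $S$, let $\w^S$ be the least-squares solution subject only to $w_i=0$ for $i\in S$. Let $E_S$ be the event that $\|\w^S\|_\infty<1$ and that the $|T|$ numbers
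\begin{equation}\label{eq:kkt}
w_i^S\quad(i\in T\setminus S),\qquad\ab_i^T(\A\w^S-\z)\quad(i\in S)
\end{equation}
are all positive. On $E_S$, the optimality conditions show that $\w^S$ is a minimizer. All minimizers have the same value of $\A\w$, hence the same gradient, and so they vanish on $S$. As the columns outside $S$ are almost surely linearly independent, $\w^S$ is the only minimizer. It follows that the events $E_S$ are disjoint, and that the BRO outputs $\x_0$ on each of them.

The numbers \eqref{eq:kkt} are almost surely nonzero. Negating $\ab_i$, for $i\in T$, negates the $i$th of them and changes neither the others nor $\|\w^S\|_\infty$. Hence
$$\Pro(E_S)=2^{-|T|}\,\Pro(\|\w^S\|_\infty<1).$$
The vector of free entries of $\w^S$ is rotation invariant. Its $i$th entry is $(\mathbf P\ab_i)^T\z/\|\mathbf P\ab_i\|^2$, where $\mathbf P$ is the rank-$d$ projection orthogonal to the other free columns. A rotation-invariant law is determined by one marginal. So this vector has the law of $\sigma\sqrt n\,\g/\chi_d$, with $\g$ standard Gaussian and independent of $\chi_d$.

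Now sum over $S$ and average over $\x_0$. Each index lies in $T$ with probability $2/M$, and the weights $2^{-|T|}$ make $S$ a uniform subset of $T$. Thus $|S|$ is Binomial$(n,1/M)$ and $\E d=n\Delta$. Since $\|\g\|_\infty^2\le2\log n$ whp,
\begin{equation}\label{eq:bro}
\Pro(\x^*=\x_0)\ge\Pro\big(S\text{ is admissible and }\chi_d^2>2\sigma^2n\log n\big)-o(1).
\end{equation}

If $m\ge n$, every $S$ is admissible, $d\ge1$ and $\mathrm{Var}(d)\le n\Delta$. For $\eta\le1/2$, the event $d\le\eta n\Delta$ is empty unless $n\Delta\ge1/\eta$, and then it has probability at most $4\eta$ by Chebyshev's inequality. Also, $\chi_d^2/d$ is bounded away from zero in probability, uniformly in $d\geq1$. Hence the right side of \eqref{eq:bro} tends to one when $\sigma^2\log n=o(\Delta)$. Under the hypotheses of Theorem \ref{thm:over}(ii), we have $d\ge\eps n/(2M)\to\infty$ whp, and the same conclusion follows from $\sigma^2\log n=o(1/M)$. \qed

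\head{The ML decoder}
A competitor of $\x_0$ has the form $\x_0+2\vb$ with $\vb\in\Z^n\setminus\{0\}$ and $\|\vb\|_\infty<M$. Given $\A$, it fits $\y$ at least as well as $\x_0$ with probability $Q(\|\A\vb\|/\sigma)\le\exp(-\|\A\vb\|^2/(2\sigma^2))$. Moreover, $\|\A\vb\|^2$ has the law of $\|\vb\|^2\chi_m^2/n$. Using only $\|\vb\|\ge1$, the block error probability is at most $(2M)^n(1+\SNR/n)^{-m/2}$. This proves Theorem \ref{thm:over}(i).

For $m\ge n$, the same union bound is at most
\begin{equation}\label{eq:theta}
\E\Big[\vartheta\Big(\frac R{2\sigma^2}\Big)^n-1\Big],\qquad R=\frac{\chi_n^2}n,\qquad\vartheta(t)=\sum_{|j|<M}e^{-tj^2}.
\end{equation}
By monotonicity we may take $1/\sigma^2=(2+\eps)\log n$. We have $\vartheta(t)\le\min\{2M,1+\sqrt{\pi/t}\}$ for all $t>0$, and $\vartheta(t)\le1+3e^{-t}$ for $t\ge1$. The Chernoff bound gives $\Pro(R\le\rho)\le(\rho e^{1-\rho})^{n/2}$ for $\rho<1$. Let $\rho_1=(1+\eps/4)/(1+\eps/2)$ and split \eqref{eq:theta} according to the value of $R$.
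\begin{itemize}
\item The range $R\ge\rho_1$ contributes at most $\exp(3n^{-\eps/4})-1$.
\item The range $1/64<R<\rho_1$ contributes at most $\exp(3n^{63/64}-\Omega(n))$.
\item For $\rho\le1/64$, the range $\rho/2<R\le\rho$ contributes at most $(\sqrt{e\rho}+2\sigma\sqrt{\pi e})^n\le2^{-n}$ for large $n$. We need $O(\log M)$ such ranges to get down to $1/(64M^2)$.
\item The range $R\le1/(64M^2)$ contributes at most $(2M)^n(e/(64M^2))^{n/2}\le2^{-n}$.
\end{itemize}
The total is $o(1)$, which proves Theorem \ref{thm:main}(i). \qed

\section{Discussion and Conclusion}\label{sec:conc}

Under a worst-case lattice assumption, we have located the SNR at which efficient detection over the iid Gaussian channel with $m\ge n$ becomes possible, up to a factor $n^{o(1)}$. It is $1/\Delta$, the scale that the analysis of the box relaxation in \cite{TAXH,TXH} produces. For nearly square systems with large constellations, this lies polynomially far above the ML threshold. At this resolution, an efficient receiver can use the boundary of the constellation, but it can use the discreteness only once a convex program has already located the symbols.

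The results do not determine constant factors. The reduction needs the uncertainty in a symbol to span about $\sqrt\ell$ constellation points, and $\ell$ must grow with $n$. For this reason it says nothing new when $M$, $m/n$ and the SNR are all fixed, the regime in which message passing is conjectured to be optimal \cite{CM}. In particular, for BPSK a factor of order $\log n$ remains between the number of antennas in Theorem \ref{thm:bpsk} and the threshold $m=n/2$ of the BRO. Proving from a worst-case assumption that BPSK detection is hard at some fixed ratio $m/n>0$, at an SNR where ML succeeds, remains open.

\end{document}
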